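\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Rd}{Round}
\DeclareMathOperator{\mul}{mul}

\title{A Universal Gate for Exact PPAD-membership:\\ From Convex Programs to Polyhedral Correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
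Filos-Ratsikas, Hansen, H{\o}gh and Hollender showed that a piecewise-linear (PL) circuit can, at its fixed points, solve convex programs whose constraint matrix is listed explicitly and whose subgradient is itself given by such a circuit. We extend their theorem to convex-valued correspondences whose graph is a union of polyhedra with coefficients of polynomial bit-length. The polyhedra may be exponentially many and need not be known. It suffices that an approximate value at a rational point can be found in polynomial time, or even in PPAD. The resulting \emph{Kakutani-gate} is exact on all real inputs. The condition on finding values is also necessary, and we obtain a characterization of the functions that PL pseudo-circuits compute.

As applications, we construct an optimization gate for programs with exponentially many constraints, and we prove that exact equilibria are in PPAD for a class of Arrow-Debreu markets that includes succinct SPLC production and succinct Leontief-free functions. This answers two questions of the same authors.
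\end{abstract}

\section{Introduction}

Many equilibrium problems have solutions in rational numbers, and for these one would like to place the \emph{exact} problem in the class PPAD of Papadimitriou~\cite{Pap}. By a theorem of Etessami and Yannakakis~\cite{EY}, it is enough to express solutions as fixed points of a piecewise-linear (PL) arithmetic circuit. Existence proofs seldom come in this form. They usually apply Kakutani's theorem~\cite{Kak} to correspondences such as best response or demand.

Filos-Ratsikas, Hansen, H{\o}gh and Hollender~\cite{FHHH} supplied a general way of passing from one form to the other. Their main result \cite[Theorem~3.1]{FHHH} allows a PL circuit to use a \emph{linear-OPT-gate}, which minimizes a convex function $f(x;c)$ subject to $Ax\le b$ and $x\in[-R,R]^n$. The gate is simulated by a \emph{pseudo-circuit}: a circuit with auxiliary variables, which has to be correct only when these are at a fixed point. It has since been used in other membership proofs, e.g., \cite{CHR,BCS}.

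The theorem needs the matrix $A$ to be written down, and it needs a pseudo-circuit for the subgradient to be available already. Succinctly described functions are treated in~\cite{FHHH} only when they are univariate, up to a scaling, and two questions about markets are left open there because the required correspondences could not be fitted into the framework. This leads to the question studied here:
\begin{quote}
\emph{Which correspondences can be used as gates in a PL circuit?}
\end{quote}

\subsection{A Universal Tool for PPAD-membership: The Kakutani-gate}

A pseudo-circuit has two evident properties. Its input-output relation is \emph{polyhedral}, that is, a union of polyhedra with coefficients of polynomial bit-length. Also, finding one of its outputs on a rational input is a problem in PPAD. Our main result, Theorem~\ref{thm:main}, says that for convex values these two properties are sufficient:
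\begin{quote}
\emph{Let $\Gamma$ have a polyhedral graph, and suppose that finding an approximate value of $\Gamma$ at a rational point is in PPAD. Then one can construct in polynomial time a PL pseudo-circuit whose output lies exactly in $\Gamma(x)$, for every real $x$ at which $\Gamma(x)$ is nonempty and convex.}
\end{quote}
The construction is told only a bound on the bit-length of the coefficients. The algorithm for finding values is a black box. It may multiply, divide, run the ellipsoid method and break ties arbitrarily.

The result cannot be extended to any further polyhedral correspondence with nonempty convex values. It also shows that a function is computed by efficiently constructible pseudo-circuits \emph{if and only if} it is polyhedral and can be evaluated in PPAD (Theorem~\ref{thm:char}). For polyhedral correspondences with arbitrary values, we prove that a sufficiently accurate approximate pseudo-circuit can always be made exact (Theorem~\ref{thm:exactify}).

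\subsection{Applications of the Kakutani-gate}

\paragraph{Convex optimization.} We obtain an optimization gate for feasible sets given by a separation algorithm (Theorem~\ref{thm:opt}). The linear-OPT-gate is the case of an explicit list of constraints. The new gate can, for instance, optimize over the matching polytope, which has no description of polynomial size even with additional variables~\cite{Rot}.

\paragraph{Competitive markets.} It is asked in \cite[Sections~6.4 and~9]{FHHH} whether exact equilibria remain in PPAD for succinct separable piecewise-linear concave (SSPLC) \emph{production}, and whether one class of markets can cover both the SSPLC functions and the Leontief-free functions of Garg, Mehta and Vazirani~\cite{GMV}. We answer both questions positively (Theorem~\ref{thm:market}). Our class is defined by a geometric condition: production sets and hypographs of utilities are \emph{polybasic} polyhedra in the sense of Fujishige et al.~\cite{FMTK}.

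\subsection{Main Previous Approaches}

\paragraph{Exact fixed points.} Apart from~\cite{FHHH}, the closest result is \cite[Theorem~5.2]{EY}, applied most recently by Hansen and Nie~\cite{HN}. It gives PPAD-membership for a continuous single-valued map, provided that an algorithm can identify the affine piece at a point by means of linear comparisons. Such maps satisfy our hypotheses. We require neither single values nor access to the pieces, and we obtain a gate that can be composed with others.

\paragraph{Approximate fixed points.} Papadimitriou, Vlatakis-Gkaragkounis and Zampetakis~\cite{PVZ} place approximate Kakutani fixed points in PPAD for Hausdorff-Lipschitz correspondences with separation oracles. Our correspondences may jump, as best responses do, and our solutions are exact.

\paragraph{Techniques that we borrow.} Rounding a point onto an unknown polyhedron by simultaneous Diophantine approximation~\cite{LLL} is due to Gr\"otschel, Lov\'asz and Schrijver~\cite{GLS}; see also Frank and Tardos~\cite{FT}. Sampling several nearby points to survive failures of bit extraction goes back to Daskalakis, Goldberg and Papadimitriou~\cite{DGP}. Giving unreliable samples weight zero appears in \cite{Yar}, \cite[Section~3.4]{FHHH} and~\cite{KPPY}, and the triangle wave and bit multiplication are credited in~\cite{FHHH} to Fearnley et al.~\cite{FGHS}. Lemma~\ref{lem:routine} is a circuit analogue of the closure of PPAD under Turing reductions, proved by Buss and Johnson~\cite{BJ}.

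\subsection{The Kakutani-gate vs the linear-OPT-gate}

The linear-OPT-gate enforces the KKT conditions with one multiplier per constraint, so it cannot handle constraints that it does not see. We start from a different point. Interpolating values of $\Gamma$ on a fine grid gives a pair $(x,y)$ near the graph, and Diophantine rounding moves such a pair onto the graph. The difficulty is that rounding also moves $x$, while a gate must answer for the input it was given.

We therefore run the rounding \emph{backwards}. The circuit has an auxiliary point $u$. It evaluates $\Gamma$ near $u$, rounds the resulting pairs and interpolates them. A fixed point constraint adjusts $u$ until the first component of the interpolated pair is exactly $x$. For a jump in one dimension, rounding collapses a short interval onto the location of the jump, and as $u$ crosses this interval the output slides from one value to the other. In general, we show that the rounded samples satisfy enough common linear inequalities for their convex combination to stay on the graph.

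\subsection{Organization of the Paper}

Section~\ref{sec:prelim} lists the results that we use. Section~\ref{sec:gate} states and proves the theorems on gates. Section~\ref{sec:markets} treats markets, and Section~\ref{sec:conclusion} gives open questions.

\section{Preliminaries}\label{sec:prelim}

All distances are in the maximum norm $\|\cdot\|$. We write $\clip_{[a,b]}(t)=\max\{a,\min\{b,t\}\}$, applied coordinatewise to vectors, and $\clip=\clip_{[0,1]}$. The unit vectors are $\unit_j$, the all-ones vector is $\one$, and $\circ$ is the coordinatewise product. A \emph{box} is a product of compact intervals with rational endpoints.

\subsection{The class PPAD}

A search problem is in PPAD if it reduces in polynomial time to \textsc{End-of-Line}~\cite{Pap}. As in~\cite{FHHH}, instances may come with a promise, and the reduction then has to be correct only on instances that satisfy it.

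\begin{theorem}[Chen and Deng~\cite{CD}]\label{thm:cd}
The following problem is PPAD-hard. A Boolean circuit colors the points $z\in\{0,\dots,N\}^2$ with colors $0,1,2$. For $i=1,2$, color $0$ does not occur when $z_i=0$, and color $i$ does not occur when $z_i=N$. Find a unit square whose corners show all three colors.
\end{theorem}

Their boundary coloring is a special case of this one, after renaming the colors.

\subsection{Circuits and pseudo-circuits}

A \emph{PL circuit} is built from $+,-,\max,\min$, rational constants and multiplication by rational constants. It simulates a Boolean circuit by using $\min$, $\max$ and $t\mapsto1-t$. The simulation maps inputs in $[0,1]$ to outputs in $[0,1]$.

\begin{theorem}[Etessami and Yannakakis~\cite{EY}]\label{thm:ey}
Given a PL circuit that maps a box into itself, computing an exact rational fixed point is in PPAD.
\end{theorem}

\begin{definition}[Pseudo-circuit~\cite{FHHH}]
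A \emph{pseudo-circuit} is a PL circuit $C:\RR^n\times[0,1]^t\to\RR^m\times[0,1]^t$. If $C(x,z)=(y,z)$, we call the auxiliary vector $z$ \emph{stationary} and $y$ an \emph{output of $C$ at $x$}. We say that $C$ \emph{implements} a correspondence $\Gamma:X\rightrightarrows\RR^m$ if, for every $x\in X$, all outputs at $x$ lie in $\Gamma(x)$.
\end{definition}

Outputs always exist, by Brouwer's theorem. Pseudo-circuits are composed by pooling their auxiliary variables, and by rescaling these may range over any box. We specify the new value of an auxiliary variable by an \emph{update} $z\leftarrow\cdots$. We repeatedly use the following observation about the update $z\leftarrow\clip_{[a,b]}(z+h)$:
\begin{equation}\label{eq:clip}
\text{if $z$ is stationary, then}\qquad h>0\Rightarrow z=b\qquad\text{and}\qquad h<0\Rightarrow z=a.
\end{equation}

\subsection{Polyhedral sets}

Let $L\ge1$ be an integer. An \emph{$L$-inequality} is an inequality $a\T x\le b$ whose coefficients, including $b$, are integers of absolute value at most $2^L$. An \emph{$L$-polyhedron} is the solution set of any number of $L$-inequalities. A set is \emph{$L$-polyhedral} if it is a union of any number of $L$-polyhedra. In a given dimension there are finitely many $L$-inequalities, so these sets are closed. Unions and intersections of $L$-polyhedral sets are $L$-polyhedral.

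An $L$-polyhedron in $\RR^d$ is generated by points and directions of bit-length $\poly(d,L)$. Conversely, points and directions of bit-length $L$ generate a $\poly(d,L)$-polyhedron \cite[Lemma~6.2.4]{GLS}. In particular, a coordinate projection of an $L$-polyhedral set is $\poly(d,L)$-polyhedral.

\begin{theorem}[{\cite[Theorem~6.4.9]{GLS}}]\label{thm:gls}
Given $L$ in unary and a strong separation oracle for an $L$-polyhedron, one can in oracle-polynomial time find an exact maximizer of a rational linear function, or decide that the polyhedron is empty or the function is unbounded.
\end{theorem}

\begin{theorem}[{\cite[Proposition~1.39]{LLL}}]\label{thm:lll}
Given rational $v\in\RR^d$ and $\eps\in(0,1)$, one can in polynomial time find $p\in\ZZ^d$ and an integer $1\le q\le2^{d(d+1)/4}\eps^{-d}$ with $\|p-qv\|\le\eps$.
\end{theorem}

\section{A Universal Tool for PPAD-membership: The Kakutani-gate}\label{sec:gate}

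A \emph{family} assigns to each instance $I$ a correspondence $\Gamma_I:X_I\rightrightarrows Y_I$, where $X_I$ and $Y_I$ are boxes computable from $I$ in polynomial time. Values may be empty.

\begin{definition}[Polyhedral family, selection problem]
A family is \emph{polyhedral} if the graph of $\Gamma_I$ is $L$-polyhedral for $L=\poly(|I|)$. Its \emph{selection problem} is the following. Given $I$, a rational $r\in X_I$ and a rational $\eta>0$ in binary, return a rational $s\in Y_I$ such that $(r,s)$ is within distance $\eta$ of the graph of $\Gamma_I$. If $\Gamma_I(r)=\emptyset$, the answer $\bot$ is also allowed.
\end{definition}

\begin{definition}[Kakutani-gate]
A \emph{Kakutani-gate} for a polyhedral family has a parameter $I$ and a real input vector $x$. If $x\in X_I$ and $\Gamma_I(x)$ is nonempty and convex, its legal outputs are the points of $\Gamma_I(x)$. Otherwise every point of $Y_I$ is legal.
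\end{definition}

For a circuit $F$ with such gates, $F:D\to D$ means that all legal evaluations on $D$ end in $D$. A point $x$ is a fixed point of $F$ if some legal evaluation at $x$ returns $x$.

\begin{theorem}[Main theorem]\label{thm:main}
Fix a polyhedral family whose selection problem is in PPAD.
\begin{enumerate}
\item Given $I$, one can construct in polynomial time a pseudo-circuit all of whose outputs, at every real input, are legal for the Kakutani-gate with parameter $I$.
\item Let $D$ be a nonempty polytope given by linear inequalities, and let $F:D\to D$ be a PL circuit that also uses these gates. One can construct in polynomial time an ordinary PL circuit $G$, mapping a box into itself, such that $x$ is a fixed point of $F$ whenever $G(x,z)=(x,z)$. Computing an exact fixed point of $F$, together with the values of its gates, is in PPAD.
\end{enumerate}
\end{theorem}

Finitely many families can be merged into one, so a circuit may mix different kinds of gates. A circuit consisting of one gate gives an exact version of Kakutani's theorem.

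\begin{corollary}
Consider a polyhedral family with $X_I=Y_I$, nonempty convex values and selection problem in PPAD. Computing a rational $x\in\Gamma_I(x)$ is in PPAD.
\end{corollary}

Call a family \emph{implementable} if a pseudo-circuit implementing $\Gamma_I$ can be constructed from $I$ in polynomial time.

\begin{theorem}[Characterization]\label{thm:char}
A polyhedral family with nonempty convex values is implementable if and only if its selection problem is in PPAD. An arbitrary family of functions is implementable if and only if it is polyhedral and exact evaluation at rational points is in PPAD.
\end{theorem}

\begin{remark}
Neither of the other two hypotheses of Theorem~\ref{thm:main} can be dropped. The function $x\mapsto x^2$ is easy to evaluate but is not polyhedral. The correspondence with graph $([0,\frac12]\times\{1\})\cup([\frac12,1]\times\{0\})$ has a single nonconvex value. It has no fixed point, so by Brouwer's theorem no pseudo-circuit implements it.
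\end{remark}

Without convexity, exact implementation still reduces to approximate implementation. Put
\[
\delta(d,K)=2^{-d^2}\left(\frac{2^{-K}}{4d}\right)^{d+1}.
\]
This number is at most $2^{-K}$ and has $\poly(d,K)$ bits.

\begin{theorem}[Approximate gates can be made exact]\label{thm:exactify}
Given $L$ in unary and a pseudo-circuit $C$ with $n$ inputs and $m$ outputs, one can construct in polynomial time a pseudo-circuit $C'$ with the following property. Let $\Gamma:[0,1]^n\rightrightarrows[0,1]^m$ have an $L$-polyhedral graph. If $(u,s)$ is within distance $\delta(n+m,L)/2$ of this graph for all $u\in[0,1]^n$ and all outputs $s$ of $C$ at $u$, then $C'$ implements $\Gamma$.
\end{theorem}

We first derive the optimization gate from part~1 of Theorem~\ref{thm:main}. The three theorems above are proved in Sections~\ref{sec:proof} and~\ref{sec:others}.

\subsection{Convex programs with exponentially many constraints}

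Consider a family of programs in variables $x\in\RR^n$, with a gate input $c$ that ranges over a given box:
\begin{center}\underline{Optimization Program $\mathcal C$}\end{center}
\[
\min\ f(x;c)\qquad\text{s.t.}\qquad a_i\T x\le b_i(c)\quad\text{for all }i\in\mathcal I.
\]
The finite set $\mathcal I$ may have any size, and the constraints include $x\in[-R,R]^n$ for a given $R$. For some $L$ polynomial in the size of the instance, each $a_i$ is an integer vector with $\|a_i\|\le2^L$ and each function $b_i$ has an $L$-polyhedral graph. Let $X(c)$ be the feasible set. We assume a polynomial-time algorithm that solves the strong separation problem for $X(c)$, given the instance and a rational $c$.

\begin{theorem}\label{thm:opt}
Given such a program and a pseudo-circuit $G_{\partial f}$, one can construct in polynomial time a pseudo-circuit whose outputs at $c$ are optimal solutions of $\mathcal C$, whenever $X(c)\ne\emptyset$ and $G_{\partial f}$ outputs subgradients of the convex function $f(\cdot\,;c)$ on $X(c)$.
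\end{theorem}

\begin{proof}
The outputs of $G_{\partial f}$ on the given ranges of $x$ and $c$ lie in a box of polynomial bit-length \cite[Lemma~2.1]{FHHH}. For $g$ in this box, let $\Gamma(c,g)$ be the convex set of minimizers of $g\T x$ over $X(c)$.

By LP duality, $x\in\Gamma(c,g)$ if and only if there is a set $S\subseteq\mathcal I$ with $|S|\le n$ such that
\[
a_i\T x\le b_i(c)\ \ (i\in\mathcal I),\qquad a_i\T x\ge b_i(c)\ \ (i\in S),\qquad -g\in\operatorname{cone}\{a_i:i\in S\}.
\]
Each single condition defines a polyhedral set of triples $(c,g,x)$, with a common polynomial bound. Taking intersections and unions shows that the family is polyhedral. For rational $c$ the numbers $b_i(c)$ have polynomial bit-length, so Theorem~\ref{thm:gls} solves the selection problem.

Now take an auxiliary vector $x\in[-R,R]^n$, which is also the output. Compute $g$ by $G_{\partial f}$ at $(x,c)$, and update $x$ to the output of the Kakutani-gate for $\Gamma$ at $(c,g)$, clipped to $[-R,R]^n$. Suppose all auxiliary variables are stationary and $c$ satisfies the hypotheses. Then $x\in\Gamma(c,g)\subseteq X(c)$, so $g$ is a subgradient at $x$. For every $x'\in X(c)$ we get $f(x';c)\ge f(x;c)+g\T(x'-x)\ge f(x;c)$.
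\end{proof}

The linear-OPT-gate is the case where the constraints are listed and their right-hand sides are among the gate inputs. Moreover, $G_{\partial f}$ no longer has to be designed by hand. If the subdifferentials form a polyhedral family, Theorem~\ref{thm:main} builds it from any polynomial-time algorithm that returns a subgradient at rational points.

\subsection{Construction and proof for the Kakutani-gate}\label{sec:proof}

\subsubsection{Sampling and interpolation}

The first three lemmas let a pseudo-circuit run a discrete computation at grid points near a real input, and combine the results without error.

\begin{lemma}[Sampling]\label{lem:sample}
Let $N=2^k$. In time $\poly(d,k)$ one can construct a PL circuit that maps $z\in[0,N]^d$ to weights $\lambda_0,\dots,\lambda_d\ge0$ with sum $1$ and to vectors $\beta_0,\dots,\beta_d$ with entries in $[0,1]$. Whenever $\lambda_j>0$, the vector $\beta_j$ is the binary encoding of the \emph{sample} $\lfloor z+\frac{j}{d+1}\one\rfloor$.
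\end{lemma}

Every sample lies in $\{0,\dots,N\}^d$ and in $\lfloor z\rfloor+\{0,1\}^d$, at distance less than $1$ from $z$.

\begin{proof}
Let $\gamma=1/(4d+4)$ and $s_{ij}=z_i+j/(d+1)\in[0,2N)$. The distance $\tau(s)$ from $s\in[0,2N)$ to the nearest integer is computed by replacing $s$ with $\min\{s,2^h-s\}$ for $h=k+1,\dots,0$.

To extract bits of $s$, for $h=k,\dots,0$ compute $b_h=\clip((s-2^h)/\gamma)$ and replace $s$ with $s-2^hb_h$. If $\tau(s)\ge\gamma$, then $|s-2^h|\ge\gamma$ at every step, and the $b_h$ are the bits of $\lfloor s\rfloor$. Let $\beta_j$ be the result of this procedure on $s_{1j},\dots,s_{dj}$, and put
\[
t_j=\clip\Big(\gamma^{-1}\min_i\tau(s_{ij})-1\Big).
\]
If $t_j>0$, then $\beta_j$ is correct. For fixed $i$, the numbers $s_{i0},\dots,s_{id}$ are at least $4\gamma$ apart modulo $1$, so at most one of them has $\tau(s_{ij})<2\gamma$. There are $d$ coordinates and $d+1$ indices $j$, so some $t_j$ equals $1$. Hence
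\[
\lambda_j=\min\{1,t_0+\dots+t_j\}-\min\{1,t_0+\dots+t_{j-1}\}
\]
defines nonnegative weights with sum $1$, and $\lambda_j>0$ implies $t_j>0$.
\end{proof}

\begin{lemma}[PPAD subroutines]\label{lem:routine}
Fix a search problem in PPAD. Given a bound on the length of instances in unary, one can construct in polynomial time a pseudo-circuit with the following property. If its input is Boolean and encodes an instance, then each of its outputs is Boolean and encodes a solution.
\end{lemma}

\begin{proof}
Reduce the instance $w$ to a coloring as in Theorem~\ref{thm:cd}. By repeating the last row and column of the grid, we may use the same $N=2^k$ for all $w$ within the length bound. There are then Boolean circuits $\chi_0,\chi_1,\chi_2$ that take $w$ and a grid point and indicate its color. A further Boolean circuit maps $w$ and three differently colored corners of a unit square to a solution.

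Take an auxiliary vector $z\in[0,N]^2$ and apply Lemma~\ref{lem:sample}. The number $\Lambda_c=\sum_{j=0}^2\min\{\lambda_j,\chi_c(w,\beta_j)\}$ is the total weight of the samples of color $c$. Use the updates
\[
z_i\leftarrow\clip_{[0,N]}(z_i+\Lambda_i-\Lambda_0),\qquad i=1,2.
\]
Let $z$ be stationary. If $\Lambda_i>\Lambda_0$, then $z_i=N$ by~\eqref{eq:clip}. All samples then have $i$th coordinate $N$, so $\Lambda_i=0$, a contradiction. Likewise $\Lambda_i<\Lambda_0$ gives $z_i=0$ and $\Lambda_0=0$, a contradiction. So $\Lambda_0=\Lambda_1=\Lambda_2=1/3$.

There are only three samples, so all have positive weight and their colors differ. Thus $\beta_0,\beta_1,\beta_2$ are Boolean and encode three differently colored corners of a unit square. We output the decoded solution.
\end{proof}

Rational numbers are encoded by the bits of a numerator and a positive denominator, padded to a fixed length.

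\begin{lemma}[Interpolation]\label{lem:interp}
Let $N=2^k$. Let $T$ be a pseudo-circuit whose outputs, on the encoding of any point of the grid $\frac1N\{0,\dots,N\}^d$, encode rational points of $[0,1]^{d'}$. One can construct in polynomial time a pseudo-circuit $\widehat T$ such that each output at $u\in[0,1]^d$ is a convex combination $\sum_{j\in J}\lambda_jw_j$ with all $\lambda_j>0$. Here $w_j$ is a point output by $T$ at a grid point $v_j$ with $\|v_j-u\|<1/N$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:sample} to $Nu$, let $J=\{j:\lambda_j>0\}$, and run a separate copy of $T$ on each $\beta_j$. It remains to multiply by the weights and add. So we need a gadget that takes $\lambda\in[0,1]$ and the bits of integers $0\le p\le q$, $q\ge1$, and returns $\lambda p/q$. For $\lambda=0$ it must return $0$ even if the other inputs are not Boolean.

For $\mu\in[0,1]$ and an integer $q$ with bits $q_h$, the PL expression $\mul(\mu,q)=\sum_h2^h\min\{\mu,q_h\}$ equals $\mu q$. Take an auxiliary variable with update $\mu\leftarrow\clip(\mu+\lambda-\mul(\mu,q))$, and let it be stationary. By~\eqref{eq:clip}, $\lambda>\mu q$ would force $\mu=1$, and $\lambda<\mu q$ would force $\mu=0$. Both are impossible, so $\mu=\lambda/q$. The gadget returns $\max\{0,\min\{\lambda,\mul(\mu,p)\}\}$.
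\end{proof}

\subsubsection{Rounding and two facts about polyhedra}

\begin{lemma}[Rounding, cf.~\cite{GLS,FT}]\label{lem:round}
Given $K\ge1$ in unary and a rational $v\in[0,1]^d$, one can compute in polynomial time a rational $\Rd_K(v)\in[0,1]^d$ such that
\begin{enumerate}
\item $\|\Rd_K(v)-v\|\le2^{-K}$;
\item every $K$-inequality that holds at some real point within distance $\delta(d,K)$ of $v$ holds at $\Rd_K(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:lll} with $\eps=2^{-K}/(4d)$ and return $p/q$. The first property is immediate. Let $a\T u\le b$ be a $K$-inequality that holds at a point $u$ with $\|u-v\|\le\delta(d,K)$. Since $q\,\delta(d,K)\le\eps$, we have $\|p-qu\|\le2\eps$. Therefore
\[
a\T p-qb\le a\T(p-qu)\le d\,2^K\cdot2\eps=\tfrac12.
\]
The left-hand side is an integer, so it is at most $0$. The inequalities of the cube are $K$-inequalities that hold at $v$, so $p/q\in[0,1]^d$.
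\end{proof}

Given $n,m,L$, define
\begin{equation}\label{eq:K}
\mathcal A=\{a\in\ZZ^m:\|a\|\le2^L\},\qquad\Delta=m!\,2^{mL},\qquad K=\lceil\log_2(2m2^L\Delta^2)\rceil.
\end{equation}

\begin{lemma}\label{lem:param}
Let $P\subseteq[0,1]^n\times[0,1]^m$ be an $L$-polyhedron. Its projection to $\RR^n$ is a $K$-polyhedron. For each $a\in\mathcal A$ and each $r$ in this projection, there is an affine map $\phi:\RR^n\to\RR^m$ such that
\begin{enumerate}
\item $a\T y\le a\T\phi(\xi)$ for all $(\xi,y)\in P$;
\item $\{\xi:(\xi,\phi(\xi))\in P\}$ is a $K$-polyhedron that contains $r$;
\item if $\phi'$ is the map for another choice of $P$ and $r$, then $a\T\phi(\xi)\le a\T\phi'(\xi)$ is equivalent to a $K$-inequality in $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=\{(\xi,y):A\xi+By\le b\}$ using $L$-inequalities. By Farkas' lemma, the projection is defined by the inequalities $\nu\T A\xi\le\nu\T b$, where $\nu$ ranges over the extreme rays of $\{\nu\ge0:\nu\T B=0\}$. Such a ray has at most $m+1$ nonzero entries, and by Cramer's rule these can be taken to be integers at most $\Delta$. The resulting coefficients are bounded by $(m+1)2^L\Delta\le2^K$.

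The linear program $\max\{a\T y:By\le b-Ar\}$ has a nonempty bounded feasible set, so it has an optimal basis $S$. This means that $B_S$ is an invertible $m\times m$ matrix, that $a=B_S\T\nu$ for some $\nu\ge0$, and that $\phi(\xi)=B_S^{-1}(b_S-A_S\xi)$ satisfies $(r,\phi(r))\in P$. For $(\xi,y)\in P$ we obtain
\[
a\T y=\nu\T B_Sy\le\nu\T(b_S-A_S\xi)=a\T\phi(\xi).
\]
The coefficients of $\phi$ have the common denominator $|\det B_S|\le\Delta$, and their numerators are bounded by $\Delta$. After clearing denominators, the coefficients are bounded by $(m+1)2^L\Delta$ in the second statement and by $2m2^L\Delta^2$ in the third.
\end{proof}

\begin{lemma}\label{lem:normals}
Let $\Gamma:[0,1]^n\rightrightarrows[0,1]^m$ have an $L$-polyhedral graph, and let $\Gamma(x)$ be nonempty and convex. If $a\T y\le\max_{y'\in\Gamma(x)}a\T y'$ for all $a\in\mathcal A$, then $y\in\Gamma(x)$.
\end{lemma}

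\begin{proof}
The set $Q=\Gamma(x)$ is a finite union of polytopes, each defined by inequalities with normals in $\mathcal A$. Being convex, $Q$ is a polytope. The pieces of dimension $\dim Q$ cover a dense subset of $Q$, and hence all of it. Discard the other pieces, and let $y\notin Q$.

The affine hull of $Q$ equals that of any piece, so it is defined by equations with normals in $\mathcal A=-\mathcal A$. If $y$ violates one of them, the hypothesis fails. Otherwise $y$ lies in the affine hull, strictly beyond some facet of $Q$. Some piece meets this facet in a set of dimension $\dim Q-1$. That set is a facet of the piece, so it is defined by one of the inequalities of the piece. Within the affine hull, this inequality describes the same half-space as the facet of $Q$. It is valid for $Q$ and violated by $y$, so again the hypothesis fails.
\end{proof}

\subsubsection{Construction of the pseudo-circuit}

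Fix $I$. After rescaling the boxes and increasing $L$ polynomially, $\Gamma=\Gamma_I$ maps $[0,1]^n$ to subsets of $[0,1]^m$ and has an $L$-polyhedral graph. Take $K$ from~\eqref{eq:K} and set
\[
\eta=\delta(n+m,K)/5,\qquad K'=\lceil\log_2(1/\eta)\rceil.
\]
Let $N$ be the least power of two with $1/N\le\delta(n,K')$. Then $L\le K\le K'$ and $1/N\le2^{-K'}\le\eta$. The numbers $K$, $K'$ and $\log N$ are polynomial in $|I|$.

On a grid point $v\in\frac1N\{0,\dots,N\}^n$, the subroutine $T$ does the following.
\begin{enumerate}
\item Compute $r=\Rd_{K'}(v)$.
\item Solve the selection problem for $(I,r,\eta)$.
\item If the answer is $\bot$, return $(r,0)\in[0,1]^{n+m}$. If the answer is $s$, return $\Rd_K(r,s)$.
\end{enumerate}
We implement steps 1 and 3 by Boolean circuits and step 2 by Lemma~\ref{lem:routine}. Let $\widehat T$ be the pseudo-circuit of Lemma~\ref{lem:interp}. On input $x$, the gate uses an auxiliary vector $u\in[0,1]^n$ and does the following.
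\begin{enumerate}
\item Compute $(\xi,y)\in\RR^n\times\RR^m$ by applying $\widehat T$ to $u$.
\item Update $u\leftarrow\clip(u+x-\xi)$.
\item Output $\clip(y)$.
\end{enumerate}
The construction takes polynomial time, and the output always lies in $[0,1]^m$.

\subsubsection{Analysis: Fixed point constraints}

Let $x\in[0,1]^n$, and let all auxiliary variables be stationary. By Lemma~\ref{lem:interp},
\[
(\xi,y)=\sum_{j\in J}\lambda_j(\xi_j,y_j),\qquad\lambda_j>0,\qquad\sum_{j\in J}\lambda_j=1,
\]
where $(\xi_j,y_j)$ is an output of $T$ at a grid point $v_j$ with $\|v_j-u\|<1/N$. In particular $\clip(y)=y$. Let $r_j$ and $s_j$ be the intermediate values in that run of $T$, where possibly $s_j=\bot$. Then
\begin{equation}\label{eq:near}
\|r_j-u\|\le2^{-K'}+1/N\le2\eta.
\end{equation}

\begin{claim}\label{clm:fp}
Every $K$-inequality that holds at $u$ holds at every $\xi_j$. Moreover, $\xi=x$.
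\end{claim}

\begin{proof}
If $s_j=\bot$, then $\xi_j=\Rd_{K'}(v_j)$, and $u$ is within distance $\delta(n,K')$ of $v_j$. Otherwise $(\xi_j,y_j)=\Rd_K(r_j,s_j)$, and $(u,s_j)$ is within distance $2\eta\le\delta(n+m,K)$ of $(r_j,s_j)$. In both cases Lemma~\ref{lem:round} gives the first statement.

It follows that if a coordinate of $u$ is $0$ or $1$, then the same coordinate of every $\xi_j$, and hence of $\xi$, has that value. Suppose $x$ exceeds $\xi$ in some coordinate. By~\eqref{eq:clip}, that coordinate of $u$ is $1$, so that coordinate of $\xi$ is $1$. This contradicts $x\in[0,1]^n$. The case where $\xi$ exceeds $x$ is symmetric.
\end{proof}

\subsubsection{Analysis: No sample is answered by $\bot$}

\begin{claim}\label{clm:bot}
If $\Gamma(x)\neq\emptyset$, then $s_j\neq\bot$ for all $j\in J$.
\end{claim}

\begin{proof}
We first show that every $K$-inequality $\alpha\T x\le b$ that holds at $x$ holds at every $\xi_j$. Suppose $\alpha\T\xi_j>b$. By Claim~\ref{clm:fp}, $\alpha\T u>b$. Applying the claim to the reversed inequality gives $\alpha\T\xi_i\ge b$ for all $i\in J$. Since $\lambda_j>0$, we get $\alpha\T x=\sum_i\lambda_i\alpha\T\xi_i>b$, a contradiction.

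The point $x$ lies in the projection of an $L$-polyhedron contained in the graph of $\Gamma$. This projection is a $K$-polyhedron by Lemma~\ref{lem:param}, so it contains every $\xi_j$. Thus $\Gamma(\xi_j)\ne\emptyset$. But $s_j=\bot$ would mean that $\xi_j=r_j$ and $\Gamma(r_j)=\emptyset$.
\end{proof}

\subsubsection{Analysis: The output lies in $\Gamma(x)$}

Assume that $\Gamma(x)$ is nonempty and convex. By Claim~\ref{clm:bot}, for each $j\in J$ there is an $L$-polyhedron $P_j$ in the graph of $\Gamma$ and a point $(\bar r_j,\bar s_j)\in P_j$ within distance $\eta$ of $(r_j,s_j)$. Lemma~\ref{lem:round} gives $(\xi_j,y_j)\in P_j$.

Fix $a\in\mathcal A$. Let $\phi_j$ be the affine map of Lemma~\ref{lem:param} for $P_j$, $a$ and $\bar r_j$. Choose $k\in J$ maximizing $a\T\phi_k(u)$. The comparison $a\T\phi_j\le a\T\phi_k$ is a $K$-inequality that holds at $u$, so by Claim~\ref{clm:fp} it holds at $\xi_j$. Hence
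\begin{equation}\label{eq:support}
a\T y=\sum_j\lambda_j\,a\T y_j\le\sum_j\lambda_j\,a\T\phi_j(\xi_j)\le\sum_j\lambda_j\,a\T\phi_k(\xi_j)=a\T\phi_k(x).
\end{equation}

Next we show that $\phi_k(x)\in\Gamma(x)$. The set $R_k=\{\xi':(\xi',\phi_k(\xi'))\in P_k\}$ is a $K$-polyhedron that contains $\bar r_k$. By~\eqref{eq:near}, for every $j\in J$,
\[
\|(\bar r_k,s_j)-(r_j,s_j)\|\le\|\bar r_k-r_k\|+\|r_k-u\|+\|u-r_j\|\le5\eta=\delta(n+m,K).
\]
So Lemma~\ref{lem:round} gives $\xi_j\in R_k$ for every $j$. As $R_k$ is convex, $x\in R_k$, and thus $\phi_k(x)\in\Gamma(x)$.

Together with~\eqref{eq:support}, this shows $a\T y\le\max_{y'\in\Gamma(x)}a\T y'$ for every $a\in\mathcal A$. Lemma~\ref{lem:normals} yields $y\in\Gamma(x)$, which proves part~1 of Theorem~\ref{thm:main}.

For part~2, take a box containing $D$. The Euclidean projection from this box onto $D$ has a pseudo-circuit by Theorem~\ref{thm:opt}, whose proof used only part~1. Let $G$ apply this projection, then apply $F$ with each Kakutani-gate replaced by its pseudo-circuit, and finally clip to the box. All auxiliary variables $z$ become additional inputs and outputs of $G$. At a fixed point $(x,z)$, the point $x$ is a legal output of $F$ at the projection of $x$. Hence $x\in D$, so $x$ is its own projection and is a fixed point of $F$. Theorem~\ref{thm:ey} gives PPAD-membership, and evaluating $G$ at the fixed point gives the values of the gates.\qed

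\subsection{Proofs of Theorems~\ref{thm:char} and~\ref{thm:exactify}}\label{sec:others}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Both ``if'' statements follow from Theorem~\ref{thm:main}. Conversely, let $C$ implement $\Gamma_I$. For a rational input $r$, a stationary auxiliary vector can be found in PPAD by Theorem~\ref{thm:ey}. Evaluating $C$ then gives an exact element of $\Gamma_I(r)$.

If $\Gamma_I$ is a function, its graph is the set of input-output pairs of $C$ over $X_I$. Introduce a variable for each gate of $C$, and fix which argument is selected by each $\max$ and $\min$. The gate equations, these selections, the box constraints and stationarity define a polyhedron of polynomial dimension and bit-length. The graph is the union of the projections of these polyhedra, so the family is polyhedral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exactify}]
Let $\delta=\delta(n+m,L)$. Apply Lemma~\ref{lem:interp} to $T=\Rd_L$ on a grid in $[0,1]^{n+m}$ with $1/N\le\delta/2$. On input $x$, the pseudo-circuit $C'$ uses an auxiliary $u\in[0,1]^n$. It computes $s$ by $C$ at $u$, and $(\xi,y)$ by $\widehat T$ at $(u,\clip(s))$. It updates $u\leftarrow\clip(u+x-\xi)$ and outputs $y$.

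Let $x\in[0,1]^n$ and let all auxiliary variables be stationary. Clipping does not increase the distance to points of the cube. So some $L$-polyhedron $P$ in the graph has a point within $\delta/2$ of $(u,\clip(s))$, and hence within $\delta$ of every sampled grid point. By Lemma~\ref{lem:round}, all rounded samples lie in $P$, and therefore $(\xi,y)\in P$. By the same lemma, every coordinate of $u$ that equals $0$ or $1$ has the same value in $\xi$. The second paragraph of the proof of Claim~\ref{clm:fp} now gives $\xi=x$, so $y\in\Gamma(x)$.
\end{proof}

\section{Competitive Equilibria in Arrow-Debreu Markets}\label{sec:markets}

Exact equilibria are known to be in PPAD for Leontief-free utilities and production~\cite{GMV}, and for SSPLC utilities with explicit SPLC production~\cite{FHHH}. Both proofs write an agent's problem as an explicit linear system in terms of \emph{money spent}. This change of variables was used by Eaves~\cite{Eav} and is called Gale's substitution in~\cite{FHHH}. We use it too, but with the Kakutani-gate we only need to show that optimal spending is a polyhedral correspondence. We never write down its constraints.

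\subsection{Polybasic markets}

Call a linear subspace \emph{sparse} if it is spanned by vectors with at most two nonzero entries. A polyhedron is \emph{polybasic} if the direction space of each nonempty face is sparse. For pointed polyhedra this says that every edge direction has at most two nonzero entries, which is the definition in~\cite{FMTK}.

\paragraph{Consumers and firms.} A \emph{polybasic market} has $m$ goods, $n$ consumers and $\ell$ firms. Consumer $i$ has a rational endowment $w_i\ge0$ and rational shares $\theta_{if}\ge0$, with $\sum_iw_i=\one$ and $\sum_i\theta_{if}=1$. For some $L$ polynomial in the size of the instance, the following hold.
\begin{itemize}
\item[-] The production set $Y_f\subseteq\RR^m$ of firm $f$ is a polybasic $L$-polyhedron that contains $0$. Inputs are negative coordinates.
\item[-] The utility $u_i:\RR^m_{\ge0}\to\RR$ is concave and nondecreasing, with $u_i(0)=0$. The orthant is a union of full-dimensional $L$-polyhedra, the \emph{regions} of $u_i$, on each of which $u_i$ is affine. The entries of the gradients have numerators and denominators at most $2^L$. The polyhedron $H_i=\{(-x,t):x\ge0,\ 0\le t\le u_i(x)\}$ is polybasic.
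\item[-] Fixed polynomial-time algorithms take the instance, a rational $p>0$ and a positive integer $M$ in binary. They return a maximizer of $p\T y$ over $Y_f\cap[-M,M]^m$ and a maximizer of $u_i(x)-p\T x$ over $[0,M]^m$.
\end{itemize}

\paragraph{Competitive equilibrium.} An equilibrium consists of prices $p>0$, plans $y_f$ and bundles $x_i$ with three properties. Each $y_f$ maximizes $p\T y$ over $Y_f$. Each $x_i$ maximizes $u_i$ over the bundles that cost at most $p\T w_i+\sum_f\theta_{if}\,p\T y_f$. Finally, $\sum_ix_i=\one+\sum_fy_f$.

\paragraph{Sufficiency conditions.} We use conditions in the style of Maxfield~\cite{Max}.
\begin{enumerate}
\item[(S1)] If $d_f$ is in the recession cone of $Y_f$ for each $f$, and $\sum_fd_f\ge0$, then every $d_f$ is $0$.
\item[(S2)] The following digraph on goods and consumers is strongly connected. There is an arc $i\to j$ if $w_{ij}>0$, and an arc $j\to i$ if $u_i$ is strictly increasing in good $j$. There is an arc $j\to k$ between two goods if some $Y_f$ has a recession direction $\gamma\unit_k-\unit_j$ with $\gamma>0$.
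\end{enumerate}

\begin{theorem}\label{thm:market}
Computing an exact competitive equilibrium of a polybasic market that satisfies (S1) and (S2) is in PPAD. In particular, every such market has a rational equilibrium of polynomial bit-length.
\end{theorem}

\subsection{Succinct production and succinct Leontief-free functions}

Before the proof, we check that the theorem covers the models in question.

\begin{lemma}\label{lem:closure}
Polybasic polyhedra are closed under Minkowski sums, under coordinate projections, and under imposing lower and upper bounds on coordinates.
\end{lemma}

\begin{proof}
A face of a sum is a sum of faces, and a face of a projection is the projection of a face. Sums and coordinate projections of sparse subspaces are sparse.

Now impose bounds on $P$, and take $z$ in the relative interior of a face of the result. The direction space of this face is obtained from that of the smallest face of $P$ containing $z$, by requiring $d_k=0$ for each coordinate $k$ with a tight bound. It therefore suffices to show that one such requirement preserves sparsity. If some generator has a nonzero $k$th entry, use it to eliminate that entry from the other generators, and then discard it. The new generators again have at most two nonzero entries.
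\end{proof}

A \emph{converter} from coordinate $j$ to a different coordinate $k$ is a set
\[
\{t\,\unit_k-s\,\unit_j:s\ge0,\ 0\le t\le\psi(s)\},
\]
where $\psi$ is concave, nondecreasing and piecewise linear, with $\psi(0)=0$. The breakpoints lie on a uniform grid, which may be exponentially long. A Boolean circuit computes the values of $\psi$ on the grid, and the final slope is given. A converter involves two coordinates, so it is polybasic. Its separation problem is solved by looking up one segment.

A \emph{network} is a Minkowski sum of a list of converters in which some coordinates, the \emph{private goods}, are fixed to $0$ and then deleted. By Lemma~\ref{lem:closure}, it is polybasic. It is also a linear image of a polyhedron with one pair $(s,t)$ per converter. That polyhedron has coefficients of polynomial bit-length and a separation algorithm. So the network has the required bound $L$, and Theorem~\ref{thm:gls} supplies the required algorithms. To describe a set $H_i$, we use utility as the last coordinate and add converters with $\psi=0$ for discarding goods.

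\begin{itemize}
\item[-] \emph{SSPLC production} is a network with one converter for each input good. The circuit computes cumulative output, which is the representation proposed in \cite[Section~6.4]{FHHH}.
\item[-] A \emph{Leontief-free tranche} with cap $c$ uses two private goods. Each input is converted into the first. The first is converted into the second by $\psi(s)=\min\{s,c\}$. The second is converted into each output, or into utility. A Leontief-free function is a sum of tranches with linear input and output converters. Allowing arbitrary converters gives \emph{succinct Leontief-free} utilities and production. This includes the class of utilities suggested in \cite[Section~6.4]{FHHH}, with circuits that compute function values.
\item[-] The \emph{SSPLC utilities} of~\cite{FHHH} are given by circuits for their slopes only. They also fit our definition, which does not refer to the bit-length of utility values. The set $H_i$ is a sum of planar polyhedra, the regions are products of intervals, and maximizers are found by binary search on the slopes.
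\end{itemize}

For these models, the sufficiency conditions of~\cite{FHHH} imply ours. There, every good has an owner and a nonsatiated consumer, and all consumers are strongly connected through nonsatiated agents. This gives (S2). Moreover, the best conversion rates have product less than $1$ around every cycle of goods. Inflate the rates slightly so that this remains true, and let $\pi_j\ge1$ be the largest product along a path starting at $j$. At prices $\pi$ every nonzero production plan makes a loss. Recession directions of $Y_f$ belong to $Y_f$, so (S1) follows.

\subsection{Preprocessing}

\paragraph{Bounds.} Consider the tuples $(x_i,y_f)$ with $x_i\ge0$, $y_f\in Y_f$ and
\begin{equation}\label{eq:attain}
\sum_ix_i\le2\cdot\one+\sum_fy_f.
\end{equation}
They form an $L$-polyhedron, which is bounded by (S1). By Cramer's rule, we can compute an integer $M$ that strictly exceeds the absolute value of all their coordinates. Let $\omega$ be the smallest positive entry of any endowment, and set
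\[
U=mM2^L,\quad\kappa=\frac{2^LU}{\omega},\quad\eps=\min\Big\{\kappa^{-m},\frac1{m(1+\ell M)}\Big\},\quad\mu_-=\frac{\eps\omega}{U},\quad\mu_+=2^{L+1}.
\]
Then $u_i\le U$ on $[0,M]^m$.

\paragraph{Spending correspondences.} For $p\in[\eps,1]^m$ and a price of utility $\mu_i\in[\mu_-,\mu_+]$, let
\begin{align*}
\Gamma_f(p)&=\{p\circ y:y\text{ maximizes }p\T y\text{ over }Y_f\cap[-M,M]^m\},\\
\Gamma_i(p,\mu_i)&=\{p\circ x:x\text{ maximizes }\mu_iu_i(x)-p\T x\text{ over }[0,M]^m\}.
\end{align*}
These definitions multiply two variables. The next lemma is the reason why the graphs are nevertheless polyhedral. It rests on the observation of~\cite{FMTK} that scaling the axes by a positive normal vector turns a face of a polybasic polyhedron into a base polyhedron.

\begin{lemma}\label{lem:spending}
Let $\Phi$ be a nonempty face of a polybasic polytope. Let $W$ be a polytope of strictly positive vectors $\pi$ such that $\pi\T y$ is constant on $\Phi$. Then $Z=\{(\pi,\pi\circ y):\pi\in W,\ y\in\Phi\}$ is the convex hull of those of its points for which $\pi$ and $y$ are vertices.
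\end{lemma}

\begin{proof}
By bilinearity, $Z$ is contained in that convex hull, so it suffices to show that $Z$ is convex. We may assume $W\neq\emptyset$. Let $d$ be an edge direction of $\Phi$. For $\pi\in W$ we have $\pi\T d=0$ and $\pi>0$. So $d$ has exactly two nonzero entries $d_j,d_k$, and for every vector $c$,
\[
c\T(\pi\circ d)=(c_j-c_k)\,\pi_jd_j.
\]
The sign of this number does not depend on $\pi$. A vertex is optimal for a linear function exactly when no incident edge improves it. Hence a single vertex $y_c$ maximizes $c\T(\pi\circ y)$ over $\Phi$ for all $\pi\in W$. Each set $\pi\circ\Phi$ is compact and convex, so
\[
Z=\{(\pi,q):\pi\in W,\ c\T q\le c\T(\pi\circ y_c)\text{ for all }c\}.
\]
These conditions are linear in $(\pi,q)$.
\end{proof}

\subsection{Membership in PPAD: The proof of Theorem~\ref{thm:market}}

\paragraph{The function $F$.} The domain is $[\eps,1]^m\times[\mu_-,\mu_+]^n$. On input $(p,\mu)$, Kakutani-gates compute $q_f\in\Gamma_f(p)$ and $q_i\in\Gamma_i(p,\mu_i)$. The budgets and the excess spending are the linear expressions
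\[
b_i=p\T w_i+\sum_f\theta_{if}\,\one\T q_f,\qquad E=\sum_iq_i-p-\sum_fq_f.
\]
The new prices are $\clip_{[\eps,1]}(p+E)$, and the new value of $\mu_i$ is $\clip_{[\mu_-,\mu_+]}(\mu_i+b_i-\one\T q_i)$.

\paragraph{Computation by the Kakutani-gate.} The values of $\Gamma_f$ and $\Gamma_i$ are nonempty and convex, and lie in $[-M,M]^m$. The given algorithms solve the selection problems, using prices $p/\mu_i$ for consumer $i$. It remains to show that the families are polyhedral.

For a firm, let $Q=Y_f\cap[-M,M]^m$ and $\pi=p$. For a consumer, let $Q=H_i\cap([-M,0]^m\times\RR)$ and $\pi=(p,\mu_i)$. The agent maximizes the linear function $\pi$ over $Q$, which is a polybasic polytope by Lemma~\ref{lem:closure}. The normals of the constraints of $Q$ have polynomial bit-length.

So do the first $m$ coordinates of each vertex of $Q$. For a firm this is clear. For a consumer, a vertex $(-x,t)$ has $t\in\{0,u_i(x)\}$. If $P$ is a region containing $x$, then $x$ must be a vertex of $P\cap[0,M]^m$, since otherwise $(-x,t)$ is the midpoint of a segment in $Q$.

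For a nonempty face $\Phi$ of $Q$, let $W_\Phi$ be the set of allowed vectors $\pi$ for which all of $\Phi$ is optimal. It is the intersection of a box with the cone spanned by the normals of the constraints tight on $\Phi$. Its vertices therefore have polynomial bit-length. The graph of the spending correspondence is the union over $\Phi$ of the sets $Z$ of Lemma~\ref{lem:spending} for $W=W_\Phi$; for a consumer, we delete the last coordinate of $\pi\circ y$ and negate its other coordinates. By the lemma, each of the resulting sets is a convex hull of points of polynomial bit-length. So the families are polyhedral.

By Theorem~\ref{thm:main}, a rational fixed point $(p,\mu)$ and the gate values $q_i,q_f$ can be computed in PPAD. Divide by the prices to obtain $x_i$ and $y_f$ with $q_i=p\circ x_i$ and $q_f=p\circ y_f$.

\paragraph{Arguing optimality and market clearing.} We show that $(p,x,y)$ is an equilibrium, using~\eqref{eq:clip} throughout.

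\emph{No consumer overspends.} Comparison with the zero plan and the zero bundle gives $p\T y_f\ge0$ and
\begin{equation}\label{eq:spend}
p\T x_i\le\mu_iu_i(x_i)\le\mu_iU.
\end{equation}
By (S2), every consumer owns some good, so $b_i\ge\eps\omega$. If $p\T x_i>b_i$, then $\mu_i=\mu_-$, and \eqref{eq:spend} gives $p\T x_i\le\eps\omega\le b_i$, a contradiction. Therefore
\[
\sum_jE_j=\sum_i(p\T x_i-b_i)\le0.
\]

\emph{The bound $M$ is not active.} Let $z=\sum_ix_i-\one-\sum_fy_f$, so that $E=p\circ z$ and $z_k\ge-(1+\ell M)$ for all $k$. If $E_j>0$ then $p_j=1$, and if $E_k<0$ then $p_k=\eps$. Hence every positive $z_j$ satisfies
\[
z_j=E_j\le\sum_{k:E_k<0}|E_k|\le\eps m(1+\ell M)\le1.
\]
So \eqref{eq:attain} holds, and all coordinates of $x_i$ and $y_f$ are smaller than $M$ in absolute value. By concavity, $y_f$ maximizes profit over all of $Y_f$, and $x_i$ maximizes $\mu_iu_i(x)-p\T x$ over the whole orthant.

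\emph{Bundles are optimal.} If $j\to i$ is an arc, then all slopes of $u_i$ in good $j$ are at least $2^{-L}$. The optimality of $x_i$ gives
\begin{equation}\label{eq:mu}
\mu_i\le2^Lp_j.
\end{equation}
Every consumer has such an arc, so $\mu_i<\mu_+$. This rules out $p\T x_i<b_i$, so $p\T x_i=b_i$ and $\sum_jE_j=0$. Any bundle $x$ with $p\T x\le b_i$ now satisfies $\mu_iu_i(x)\le\mu_iu_i(x_i)+p\T(x-x_i)\le\mu_iu_i(x_i)$.

\emph{The market clears.} For a path $j\to i\to k$ through a consumer, \eqref{eq:spend} and~\eqref{eq:mu} give
\[
\omega p_k\le b_i=p\T x_i\le\mu_iU\le2^LUp_j,
\]
so $p_k\le\kappa p_j$. For an arc $j\to k$ between goods, the admissible values of $\gamma$ are described by the inequalities $\gamma a_k\le a_j$, where $a$ ranges over the integer normals of $Y_f$. Some positive $\gamma$ is admissible, so each upper bound on $\gamma$ is at least $2^{-L}$, and we may take $\gamma\ge2^{-L}$. The firm's profit is bounded, so $\gamma p_k\le p_j$, and again $p_k\le\kappa p_j$.

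By (S2), any two prices are therefore within a factor $\kappa^{m-1}<1/\eps$ of each other. If $E\ne0$, then $E$ has both a positive and a negative entry, so one price is $1$ and another is $\eps$. This is a contradiction. Hence $E=0$, and $z=0$.\qed

\section{Conclusion and Future Work}\label{sec:conclusion}

A polyhedral correspondence with nonempty convex values can serve as a gate exactly when its selection problem is in PPAD. An exact membership proof based on such correspondences thus needs a bound on the bit-length of the pieces and an ordinary algorithm, and no circuit design.

Three questions remain. First, our circuits contain a lattice reduction algorithm and are much larger than the linear-OPT-gate; smaller constructions would be of interest for pivoting methods. Second, for nonconvex values Theorem~\ref{thm:exactify} reduces exact implementation to approximate implementation, but does not say when the latter is possible. Third, we have not treated markets with both goods and bads, which are also proposed for study in~\cite{FHHH}. Our bounds on the prices use nondecreasing utilities and would have to be replaced.

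\end{document}
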